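\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Teich}{\operatorname{Teich}(\Sigma)}

\begin{document}

\title{\bf A discrete uniformization theorem for surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu introduced a class of discrete conformal structures on surfaces with boundary and proved that, on a fixed ideal triangulation and for suitable weights, they are determined by the boundary lengths. We let the triangulation vary under a weighted Delaunay condition and allow the conformal factors to be obtuse. For arbitrary weights in $(-1,+\infty)$, we prove that the boundary lengths map each discrete conformal class bijectively onto a box $\prod_i(0,L_i)$, where the $L_i\in(0,+\infty]$ are explicit invariants of the class. This gives global rigidity across triangulations and solves the prescribed boundary length problem posed by Xu. As applications, we identify the classes having all $L_i$ finite with the points of Teichm\"uller space, and we prove convergence theorems for the combinatorial Ricci, Calabi and fractional Calabi flows with surgery.
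\end{abstract}

\section{Introduction}

A discrete conformal structure produces the edge lengths of a triangulated surface from one parameter at each vertex. One wants to know whether the curvature determines the parameters, and which curvatures occur. For vertex scaling on closed surfaces, both questions have complete answers once the triangulation may change under a Delaunay condition. This is the discrete uniformization theorem of Gu-Luo-Sun-Wu \cite{GLSW} and Gu-Guo-Luo-Sun-Wu \cite{GGLSW}. It was extended to surfaces decorated with disjoint circles by Bobenko-Lutz \cite{BL} and Zhu \cite{Z1}.

On surfaces with boundary, the theory has been developed for a fixed ideal triangulation by Guo-Luo \cite{GL}, Guo \cite{Guo}, Xu \cite{Xu} and Xu-Zheng \cite{XZ1,XZ2}. In this paper we prove a discrete uniformization theorem for the structures in \cite{Xu}.

Let $\Sigma$ be a compact connected surface with $\chi(\Sigma)<0$ and boundary components $B=\{1,\dots,n\}$, $n\geq1$. Let $\Teich$ be the space of isotopy classes of hyperbolic metrics on $\Sigma$ with geodesic boundary. The length $K_i$ of the component $i$ is the \textbf{generalized combinatorial curvature} at $i$. An \textbf{arc} $a$ is an oriented geodesic segment, not necessarily simple, that is perpendicular to $\partial\Sigma$ at both ends. Its length is $l_a$ and its reverse is $\bar a$. The edges of an ideal triangulation $\T$ are realized by arcs, which cut $\Sigma$ into right-angled hexagons. Their lengths identify $\Teich$ with $\R_{>0}^E$, where $E$ is the set of edges.

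Given $\T$ and a weight $\eta:E\to(-1,+\infty)$, Xu \cite{Xu} assigns to a discrete conformal factor $\alpha$ the metric with
\begin{equation}\label{length}
\cosh l_{ij}=\frac{\cos\alpha_i\cos\alpha_j+\eta_{ij}}{\sin\alpha_i\sin\alpha_j}.
\end{equation}
The factor is admissible if every right-hand side exceeds $1$. The main theorem of \cite{Xu} states that $K$ determines $\alpha\in(0,\frac\pi2)^n$ if the structure condition $\eta_{jk}+\eta_{ij}\eta_{ik}\geq0$ holds at every corner. Xu-Zheng \cite[Theorem 1.8(ii)]{XZ2} removed this condition and showed that every positive $K$ occurs when $\eta\in(-1,0]^E$, extending \cite{GL}. For $\eta\geq1$, they also proved rigidity for a mixed structure that corresponds to some obtuse factors \cite[Theorem 1.8(v)]{XZ2}. In all these results $\T$ is fixed. Xu asked for a notion of discrete conformality with variable triangulations that solves the problem of prescribing $K$ \cite[Question 2]{Xu}. We give one as follows.

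\begin{definition}
A \textbf{decorated metric} is a pair $z=(g,\alpha)\in\Teich\times(0,\pi)^n$. Put $\rho_i=\cot\alpha_i$. For an arc $a$ from $i$ to $j$, set
\begin{equation}\label{etah}
\eta_a=\sin\alpha_i\sin\alpha_j\cosh l_a-\cos\alpha_i\cos\alpha_j>-1,
\qquad h_a=\frac{\rho_j+\rho_i\cosh l_a}{\sinh l_a}.
\end{equation}
We call $\eta_a$ the \textbf{weight} of $a$. We say that $z$ is \textbf{proper} if every $i\in B$ is the origin of an arc $a$ with $h_a>0$. The open set of proper decorated metrics is denoted by $\mathcal X$.
\end{definition}

Every pair with $\alpha\in(0,\frac\pi2)^n$ is proper. Realize the universal cover $\widetilde\Sigma$ as a convex subset of $\mathbb H^2\subset\R^{2,1}$. We use the same letters for its boundary lines and for the components they cover, and write $N_i$ for the inward unit normal of the line $i$. The \textbf{center} of a lifted face $f=ijk$ is the vector $x_f\in\R^{2,1}$ with $\ip{x_f}{N_r}=\rho_r$ for $r=i,j,k$.

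\begin{definition}\label{def conformal}
An ideal triangulation is \textbf{Delaunay} for $z$ if $\ip{x_f}{N_r}\geq\rho_r$ for all lifted faces $f$ and all boundary lines $r$. Two proper decorated metrics are \textbf{discrete conformal} if they are joined by a finite sequence in $\mathcal X$ in which any two consecutive terms have a common Delaunay triangulation and the same weights on its edges.
\end{definition}

This follows the pattern of \cite{GLSW,GGLSW}. Properness is the natural range for the definition: we show in Section \ref{sec2} that $\mathcal X$ is exactly the interior of the set of decorated metrics that have a Delaunay triangulation.

Let $\T$ be Delaunay for $z\in\mathcal X$. If some edge at $i$ has weight at most $1$, set $L_i=+\infty$. Otherwise set
\begin{equation}\label{L}
L_i=\sum\cosh^{-1}\frac{\eta_{jk}+\eta_{ij}\eta_{ik}}{\sqrt{(\eta_{ij}^2-1)(\eta_{ik}^2-1)}},
\end{equation}
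where the sum runs over the corners of the faces $ijk$ at $i$. Our main result is the following.

\begin{theorem}\label{main}
Let $\mathcal C$ be any discrete conformal class on $\Sigma$. The numbers $L_1,\dots,L_n$ depend only on $\mathcal C$, and the following hold.
\begin{description}
\item[(a)] Two elements of $\mathcal C$ with the same generalized combinatorial curvature coincide.
\item[(b)] A vector $\overline K$ is the generalized combinatorial curvature of an element of $\mathcal C$ if and only if it lies in $\mathcal K=\prod_{i\in B}(0,L_i)$.
\item[(c)] The map $(g,\alpha)\mapsto\alpha$ identifies $\mathcal C$ with an open set $\mathcal A\subset(0,\pi)^n$, and $K:\mathcal A\to\mathcal K$ is a $C^1$ diffeomorphism with symmetric positive definite Jacobian matrix.
\end{description}
\end{theorem}

\begin{remark}
The weight $\eta_{ij}$ is the inversive distance of the hypercycles $\ip{\cdot}{N_i}=\rho_i$ and $\ip{\cdot}{N_j}=\rho_j$. Theorem \ref{main} puts no condition on the weights, so the hypercycles may be disjoint, tangent or overlapping, in any combination. Obtuse factors are needed for (b), by the example in Remark \ref{exit}. For a fixed triangulation that need not be Delaunay, the method of \cite{Xu,XZ2} gives rigidity on a convex set containing all acute admissible factors (Proposition \ref{fixed}), but rigidity fails on the whole admissible space in $(0,\pi)^n$ (Remark \ref{nonrigid}).
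\end{remark}

When all $L_i$ are finite, there is a metric $g^*\in\Teich$ whose edge lengths on a Delaunay triangulation are $\cosh^{-1}\eta_e$. Its boundary lengths are the numbers $L_i$.

\begin{theorem}\label{realization}
The map $\mathcal C\mapsto g^*$ is a well-defined bijection from the set of classes with all $L_i$ finite onto $\Teich$. Thus, for any $g^*\in\Teich$ and any positive $\overline K$, there is a proper decorated metric with invariant $g^*$ and curvature $\overline K$ if and only if $\overline K_i<K_i(g^*)$ for all $i$, and it is unique.
\end{theorem}

By Theorem \ref{main}(c), the flows introduced in \cite{Xu} make sense on a whole class, the triangulation being changed so that it stays Delaunay. For $s\in\R$, the \textbf{fractional combinatorial Calabi flow with surgery} is the equation
\begin{equation}\label{flow}
\frac{d\alpha}{dt}=-H^s(K-\overline K),\qquad H=\frac{\partial K}{\partial\alpha},
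\end{equation}
on $\mathcal A$. It is the combinatorial Ricci flow for $s=0$ and the combinatorial Calabi flow for $s=1$. The next result addresses \cite[Question 3]{Xu}.

\begin{theorem}\label{flows}
Let $\overline K\in\mathcal K$. Suppose that $s=-1$ or that the initial value satisfies
\begin{equation}\label{initial}
|K(0)-\overline K|<\min_i(L_i-\overline K_i).
\end{equation}
Then the solution of (\ref{flow}) exists for all $t\geq0$ and converges exponentially fast to the element of $\mathcal C$ with curvature $\overline K$. In particular, if all $L_i=+\infty$, this holds for every $s$, every initial value and every $\overline K\in\R^n_{>0}$.
\end{theorem}

For $s=0$, the condition (\ref{initial}) cannot simply be dropped; see Remark \ref{exit}.

Section \ref{sec2} constructs the Delaunay triangulations and studies the numbers $L_i$. Section \ref{sec3} computes the Jacobian matrix of $K$. Theorem \ref{main} is proved in Section \ref{sec4} and Theorem \ref{flows} in Section \ref{sec5}. Section \ref{sec6} proves Theorem \ref{realization} and interprets it in $\mathbb H^3$. Section \ref{sec7} lists what remains open.

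\section{The admissible space and Delaunay triangulations}\label{sec2}

\subsection{Factors on a fixed triangulation}

For an admissible $\alpha\in(0,\pi)^n$, let $z_{\T,\eta}(\alpha)$ be the decorated metric given by (\ref{length}). Let $\Omega(\T,\eta)$ be the open set of admissible $\alpha$ for which $h_a>0$ on all oriented edges. It contains all admissible factors in $(0,\frac\pi2)^n$.

\begin{lemma}\label{convex}
The set $\Omega(\T,\eta)$ is convex.
\end{lemma}
\begin{proof}
We have $h_a\sin^2\alpha_i\sin\alpha_j\sinh l_a=\cos\alpha_j+\eta_a\cos\alpha_i$. So an edge $ij$ of weight $\eta$ imposes
\[
\cos(\alpha_i+\alpha_j)>-\eta,\qquad\cos\alpha_j+\eta\cos\alpha_i>0,\qquad\cos\alpha_i+\eta\cos\alpha_j>0.
\]
Adding the last two inequalities gives $\alpha_i+\alpha_j<\pi$.

If $\eta=-\cos d$ with $d\in(0,\pi]$, the conditions imply $\alpha_i+\alpha_j<d$. The converse holds because then $\cos\alpha_j>\cos(d-\alpha_i)\geq\cos d\cos\alpha_i$.

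If $\eta>1$, the conditions say that $\alpha_i<\psi(\alpha_j)$ and $\alpha_j<\psi(\alpha_i)$, where $\psi(t)=\arccos(-\eta^{-1}\cos t)$ for $t\leq\frac\pi2$ and $\psi(t)=\pi-t$ for $t\geq\frac\pi2$. On $[0,\frac\pi2]$, the derivative $\psi'=-\sin t/\sqrt{\eta^2-1+\sin^2t}$ is decreasing and exceeds $-1$. Hence $\psi$ is concave.
\end{proof}

\subsection{The Delaunay decomposition}

Let $\Gamma$ be the deck group of $\widetilde\Sigma$, and consider the $\Gamma$-invariant closed convex set
\[
P=\{x\in\R^{2,1}\mid\ip{x}{N_i}\geq\rho_i\text{ for all boundary lines }i\}.
\]
We say that $x$ is \textbf{tight} at $i$ if $\ip{x}{N_i}=\rho_i$. For positive $\rho$, the construction below is dual to the convex hull construction of Epstein-Penner \cite{EP} and Ushijima \cite{U}; weighted versions are in \cite{Lutz,Z2}. We give proofs because $\rho$ may change sign.

\begin{lemma}\label{normals}
(a) Let $m$ be a unit normal of the arc $ij$ in $\widetilde\Sigma$, and let $k\neq i,j$ be a boundary line. Then $\ip m{N_k}<0$ if $m$ points to the side containing $k$, and $\ip m{N_k}>0$ otherwise.

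(b) Suppose the arcs $ij$ and $kk'$ cross, $x\in P$ is tight at $i,j$, and $x'\in P$ is tight at $k,k'$. Then $x=x'$.
\end{lemma}
\begin{proof}
The complete geodesic through the arc $ij$ misses the closed half-plane outside $k$, so $N_k$ points towards it. Normals of disjoint geodesics that point towards each other have negative product. This proves (a).

By (a), any three normals are independent. Pair the linear relation among $N_i,N_j,N_k,N_{k'}$ with the normals of the two arcs and with an interior point of $\widetilde\Sigma$. This shows that it has the form $b_iN_i+b_jN_j=b_kN_k+b_{k'}N_{k'}=:w$ with positive coefficients. Then
\[
b_i\rho_i+b_j\rho_j=\ip xw\geq b_k\rho_k+b_{k'}\rho_{k'}=\ip{x'}w\geq b_i\rho_i+b_j\rho_j.
\]
So $x$ and $x'$ are tight at all four lines, and $x=x'$.
\end{proof}

By (a), centers are well defined. Also, finitely many normals span a convex cone whose extremal rays are these normals, in their cyclic order.

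Let $e=ij$ be the edge between the lifted faces $f=ijk$ and $f'=ijk'$ of any ideal triangulation, and let its unit normal $m$ point into $f'$. Define $\lambda_e$ by
\begin{equation}\label{lambda}
x_{f'}-x_f=\lambda_em.
\end{equation}
By Lemma \ref{normals}(a), $\lambda_e$ has the sign of $\ip{x_f}{N_{k'}}-\rho_{k'}$.

\begin{lemma}\label{local}
An ideal triangulation is Delaunay if and only if $\lambda_e\geq0$ for every edge $e$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, join a face $f$ to a face adjacent to the line $r$ by a shortest chain of adjacent faces. By (\ref{lambda}) and Lemma \ref{normals}(a), the product of the center with $N_r$ does not increase along the chain. Its last value is $\rho_r$.
\end{proof}

\begin{proposition}\label{decomposition}
Let $z\in\mathcal X$. There is a decomposition $\mathcal D(z)$ of $\Sigma$ by finitely many arcs into right-angled polygons, called cells, with the following properties.

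(a) The Delaunay triangulations of $z$ are the ideal triangulations refining $\mathcal D(z)$. In each of them $\lambda_e>0$ on the edges of $\mathcal D(z)$, and $\lambda_e=0$ on the diagonals of the cells.

(b) If $z'$ is close to $z$, every Delaunay triangulation of $z'$ is Delaunay for $z$.
\end{proposition}
\begin{proof}
We first show that $P$ is locally a polyhedron. Let $\xi$ range over the future null vectors that represent limit points of $\Gamma$. The normals tend to infinity, and their directions accumulate exactly at the directions $-\xi$. Hence $\ip x\xi\leq0$ for $x\in P$. We claim that this inequality is strict.

Suppose $\ip x\xi=0$. Then $x=bm+b'\xi$, where $m$ is the unit normal of a complete geodesic in $\widetilde\Sigma$ ending at $\xi$. Take points $q_r\to\xi$ on this geodesic and $A_r\in\Gamma$ with $A_rq_r$ bounded. Since $\ip{A_r\xi}{A_rq_r}=\ip\xi{q_r}\to0$, we have $A_r\xi\to0$. Along a subsequence, $A_rx\to bm_\infty\in P$, where $m_\infty$ is normal to a geodesic in $\widetilde\Sigma$. If $b\neq0$, the limit set lies on one side of this geodesic, which is therefore a boundary line. Whether or not $b=0$, we get $\beta N_i\in P$ for some $i$ and some $\beta\in\R$. Then $\beta\geq\rho_i$, and $\rho_j\leq-\beta\cosh l_a\leq-\rho_i\cosh l_a$ for every arc $a=ij$. This contradicts properness, and proves the claim. It follows that near each point of $P$ all but finitely many of the defining inequalities are strict.

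The set $P$ contains the large multiples of an interior point of $\widetilde\Sigma$, and it contains no line. So it has a vertex, that is, a point tight at three or more lines. For a vertex $x$, let $Q_x\subset\widetilde\Sigma$ be the right-angled polygon bounded by the finitely many lines at which $x$ is tight and by the arcs joining consecutive ones. We call these arcs its sides.

By Lemma \ref{normals}(b), no two sides cross, and no side is a diagonal of another polygon. The sides thus project to disjoint simple arcs in $\Sigma$, which are finite in number. Each $Q_x$ is the closure of a component of the complement of the sides. Let $m$ be the outward normal of a side $ij$ of $Q_x$. By Lemma \ref{normals}(a), the ray $x+tm$ stays in $P$ for small $t>0$ and eventually leaves $P$. Its last point in $P$ is a vertex, whose polygon is adjacent to $Q_x$ along $ij$. Hence the polygons cover $\widetilde\Sigma$. They are compact, so their stabilizers are trivial, and they define $\mathcal D(z)$.

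A triangulation refining $\mathcal D(z)$ is Delaunay, with the stated signs of $\lambda_e$. Conversely, by Lemma \ref{normals}(b), no edge of a Delaunay triangulation crosses a side. So every side is one of its edges. This proves (a).

For $z'$ near $z$, take the cone spanned by the normals of a cell of $\mathcal D(z)$ in the metric of $z'$. Triangulate it so that the piecewise linear function with values $\rho_i'$ at the normals is concave. Do this for each cell. Then $\lambda_e(z')\geq0$ on the diagonals, and $\lambda_e(z')>0$ on the edges of $\mathcal D(z)$ by continuity. By Lemma \ref{local} and (a), $\mathcal D(z')$ refines $\mathcal D(z)$. This proves (b).
\end{proof}

\subsection{The support function of a boundary component}

Parametrize a boundary line $i$ by arc length as $p(t)$. If the arc $a=ij$ starts at $p(t_a)$, then
\begin{equation}\label{Nj}
N_j=-\cosh l_a\,N_i-\sinh l_a\,p(t_a).
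\end{equation}
So for any $x$ with $\ip x{N_i}=\rho_i$,
\begin{equation}\label{slack}
\ip x{N_j}-\rho_j=\sinh l_a\,\bigl(-\ip x{p(t_a)}-h_a\bigr).
\end{equation}
Given an ideal triangulation, set $h_i(t)=-\ip{x_f}{p(t)}$ when $p(t)$ lies in the face $f$. This function is continuous and $K_i$-periodic, and $h_i(t_a)=h_a$ for every edge $a$ leaving $i$. It satisfies $h_i''=h_i$ between the edges, and $h_i'$ jumps by $-\lambda_a$ at $t_a$. Hence
\begin{equation}\label{Lambda}
\Lambda_i:=\sum_{a\text{ leaving }i}\lambda_a=\int_0^{K_i}h_i\,dt,
\end{equation}
where the sum is over oriented edges in $\Sigma$.

\begin{lemma}\label{support}
Suppose $\T$ is Delaunay for a decorated metric $z$. Then $h_i$ does not depend on the choice of $\T$, and
\begin{equation}\label{gradient}
|h_i'|\leq\tanh(K_i/2)\,h_i.
\end{equation}
Moreover, $\max h_i$ is the maximum of $h_a$ over all arcs leaving $i$, and it is attained at an edge. If $z$ is proper, then $h_i>0$ for all $i$, so $\Lambda_i>0$ and $\alpha\in\Omega(\T,\eta)$.
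\end{lemma}
\begin{proof}
Each $p(t)$ is a nonnegative combination of the initial points of two consecutive edges. So (\ref{slack}) gives
\[
h_i(t)=\min\{-\ip x{p(t)}\mid x\in P\text{ is tight at }i\},
\]
and $h_i(t_a)\geq h_a$ for every arc $a$. Taking $x=x_f$ at the times $t\pm K_i$, we get
\[
h_i(t)\cosh K_i\pm h_i'(t)\sinh K_i\geq h_i(t\pm K_i)=h_i(t),
\]
which is (\ref{gradient}). Thus $h_i$ is positive or identically zero, and it is convex between consecutive edges. The other statements follow.
\end{proof}

\begin{remark}
If $z$ fails to be proper at $i$, any increase of $\alpha_i$ makes $h_a<0$ for all arcs leaving $i$. By Lemma \ref{support}, there is then no Delaunay triangulation. With Proposition \ref{decomposition}, this shows that $\mathcal X$ is the interior of the set of decorated metrics that have one.
\end{remark}

In $\R^{3,1}=\R^{2,1}\oplus\R$, define
\begin{equation}\label{v}
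v_i=(\sin\alpha_i\,N_i,\ \cos\alpha_i),\qquad\text{so that}\quad\ip{v_i}{v_i}=1,\quad\ip{v_i}{v_j}=-\eta_{ij}.
\end{equation}
Put $\kappa_i=h_i\sin\alpha_i$ and $y(t)=p(t)-\kappa_i(t)\omega$, where $\omega=(-\cos\alpha_i\,N_i,\ \sin\alpha_i)$ is a unit vector orthogonal to $v_i$ and to $p(t)$. By (\ref{Nj}), every edge $a=ij$ satisfies
\begin{equation}\label{link}
v_j+\eta_av_i=-\sin\alpha_j\sinh l_a\,y(t_a),\qquad
\eta_a^2-1=\sin^2\alpha_j\sinh^2l_a\,\bigl(1-\kappa_i(t_a)^2\bigr).
\end{equation}
Between consecutive edges $y''=y$, so $y(t)$ is a positive combination of its two end values. Where $\kappa_i^2\neq1$, the normalized curve $\hat y=y/\sqrt{|\ip yy|}$ has speed
\begin{equation}\label{speed}
|\hat y'|=\frac{\sqrt{|1-\kappa_i^2+(\kappa_i')^2|}}{|1-\kappa_i^2|}.
\end{equation}

\begin{lemma}\label{Linv}
The number $L_i$ depends only on the discrete conformal class of $z\in\mathcal X$. Moreover,
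\[
K_i<L_i\qquad\text{and}\qquad\max\kappa_i\geq\sqrt{1-K_i/L_i}.
\]
\end{lemma}
\begin{proof}
By (\ref{link}) and Lemma \ref{support}, $L_i=+\infty$ exactly when $\max\kappa_i\geq1$. In that case the inequalities are clear.

Otherwise $\hat y$ is a broken geodesic in the hyperbolic plane in $v_i^\perp$. Since $\ip{v_j+\eta_{ij}v_i}{v_k+\eta_{ik}v_i}=-\eta_{jk}-\eta_{ij}\eta_{ik}$, the lengths of its segments are the terms of (\ref{L}). So $L_i$ is the integral of (\ref{speed}) over $[0,K_i]$. As $|\kappa_i'|<\kappa_i<1$, the integrand is greater than $1$ and at most $1/(1-\kappa_i^2)$. This gives the inequalities.

In both cases $L_i$ is determined by $\kappa_i$ and $K_i$, so it is independent of the Delaunay triangulation. It is also determined by $(\T,\eta)$, so it is constant on the class.
\end{proof}

\section{Jacobian matrix of the generalized combinatorial curvature}\label{sec3}

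We denote derivatives along a deformation by a dot. By (\ref{etah}), for any arc $a=ij$,
\begin{equation}\label{ldot}
\dot\eta_a=0\quad\Longleftrightarrow\quad\dot l_a=-h_a\dot\alpha_i-h_{\bar a}\dot\alpha_j.
\end{equation}
Fix $(\T,\eta)$ and vary $\alpha$. If $x$ is tight at $i$ and $j$, the variation $\dot N_r=\dot\alpha_r(x-\rho_rN_r)$, $r=i,j$, preserves $\ip{N_r}{N_r}$ and changes $\ip{N_i}{N_j}=-\cosh l_a$ as in (\ref{ldot}). Therefore each lifted face $f=ijk$ has an element $Z_f\in\mathfrak{so}(2,1)$ such that the actual variation is
\begin{equation}\label{Ndot}
\dot N_r=\dot\alpha_r(x_f-\rho_rN_r)+Z_fN_r,\qquad r=i,j,k.
\end{equation}
For adjacent faces as in (\ref{lambda}), it follows that
\begin{equation}\label{jump}
(Z_{f'}-Z_f)N_r=-\lambda_e\dot\alpha_r\,m,\qquad r=i,j.
\end{equation}

Part (a) of the next lemma is a form of the angle variation formulas in \cite{Xu,XZ2}, which are modelled on those of Glickenstein-Thomas \cite{GT}.

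\begin{lemma}\label{variation}
(a) Summing over the oriented edges $a=ij$ leaving $i$, we have
\begin{equation}\label{Kdot}
\dot K_i=\sum_a\frac{\lambda_a}{\sinh l_a}\,(\cosh l_a\,\dot\alpha_i+\dot\alpha_j).
\end{equation}
(b) If a polygon is a union of faces with the same center, then $\dot\eta_b=0$ for all its diagonals $b$.
\end{lemma}
\begin{proof}
Let $\theta_i$ be the length of the boundary arc of $f$ on $i$. Its derivative does not depend on $Z_f$, so we may take $Z_f=-\dot\alpha_i(\ip\cdot{N_i}x_f-\ip\cdot{x_f}N_i)$. Then $\dot N_i=0$, and $\dot N_j\equiv(\cosh l_a\,\dot\alpha_i+\dot\alpha_j)x_f$ modulo $N_i$ and $N_j$. On the other hand, (\ref{Nj}) gives $\ip{\dot N_j}{p'(t_a)}=-\sinh l_a\,\dot t_a$. With $m_a$ the unit normal of $a$ pointing into $f$, we obtain
\begin{equation}\label{thetadot}
\dot\theta_i=\sum_{r=j,k}\frac{\ip{x_f}{m_{ir}}}{\sinh l_{ir}}\,(\cosh l_{ir}\,\dot\alpha_i+\dot\alpha_r).
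\end{equation}
Summing over the corners at $i$ gives (a).

An element of $\mathfrak{so}(2,1)$ vanishing on a plane is zero. So in (b), all faces of the polygon have the same $Z_f$ by (\ref{jump}). Then (\ref{Ndot}) holds for all its normals, and (\ref{ldot}) holds for all its diagonals.
\end{proof}

The next statement plays the role of the $C^1$ gluing of Delaunay cells in \cite{GLSW}.

\begin{corollary}\label{V}
Let $\T$ be Delaunay for $z=z_{\T,\eta}(\alpha)\in\mathcal X$. Let $V(z):\R^n\to T_z\mathcal X$ be the derivative of $z_{\T,\eta}$ at $\alpha$, and put $H(z)=dK\circ V(z)$. Then $V$ and $H$ are independent of $\T$ and locally Lipschitz on $\mathcal X$. The matrix $H$ is symmetric and positive definite, and its entries are nonnegative.
\end{corollary}
\begin{proof}
The edges of another Delaunay triangulation $\T'$ are sides or diagonals of cells. By Lemma \ref{variation}(b), their weights are stationary in the directions $V(z)$. These weights and $\alpha$ form coordinates on $\mathcal X$, so $\T'$ gives the same $V(z)$. By Proposition \ref{decomposition}(b), $V$ is locally a continuous selection from finitely many smooth maps, hence locally Lipschitz.

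By (\ref{Kdot}), $H$ is symmetric with nonnegative entries, and
\begin{equation}\label{form}
\sum_{e=ij}\lambda_e\tanh\frac{l_e}2\,(u_i^2+u_j^2)\leq u^THu\leq\sum_{e=ij}\lambda_e\coth\frac{l_e}2\,(u_i^2+u_j^2).
\end{equation}
It is positive definite because all $\Lambda_i>0$.
\end{proof}

For comparison with Theorem \ref{main}(a), we record what the argument of \cite{Xu,XZ2} gives on a fixed triangulation. It is not used later.

\begin{proposition}\label{fixed}
For every $\T$ and every $\eta:E\to(-1,+\infty)$, the map $K$ is injective on $\Omega(\T,\eta)$.
\end{proposition}
\begin{proof}
For one hexagon, $\partial\theta/\partial\alpha$ is symmetric by (\ref{thetadot}). It is nonsingular, because $\partial\theta/\partial l$ is invertible and $\det(\partial l/\partial\alpha)=\pm(h_{ij}h_{jk}h_{ki}+h_{ji}h_{kj}h_{ik})$ by (\ref{ldot}). The set of $(l,\rho)$ with all six $h_a>0$ is connected, since for each $l$ it is convex in $\rho$ and contains $(1,1,1)$. For an equilateral hexagon with $\rho=(1,1,1)$, all $\ip{x_f}{m_a}$ are positive, so the matrix is positive definite. It is therefore always positive definite. Hence $K$ has a positive definite Jacobian matrix on the convex set $\Omega(\T,\eta)$, and is injective.
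\end{proof}

\begin{remark}\label{nonrigid}
Rigidity on the whole admissible space in $(0,\pi)^n$ was left open in \cite[Remark 2]{Xu}. It fails, even up to the symmetry $\alpha\mapsto\pi-\alpha$. Take a pair of pants with edges $12,13,23$ and $\eta\equiv1$. Writing $\rho_i=\sinh r_i$, we have $l_{ij}=|r_i+r_j|$. So $r=(1,1,1)$ and $r=(3,-1,-1)$ give the same metric.
\end{remark}

\section{Rigidity and existence of discrete conformal structures}\label{sec4}

\subsection{An invariant of the discrete conformal class}

In \cite{GLSW,BL}, a class is encoded by a hyperbolic surface. The same construction is not available when some weights are less than $1$. We use instead the cones $C_f\subset\R^{3,1}$ spanned by the vectors $v_i,v_j,v_k$ of the lifted faces $f=ijk$.

Put $\tau(x)=1+\ip xx$, and let $\epsilon_f\in\{1,0,-1\}$ be the sign of $\tau(x_f)$. The cone $C_f$ spans $W_f=(x_f,-1)^\perp$. This space is Lorentzian, degenerate or Euclidean according as $\epsilon_f=1,0,-1$. By (\ref{v}), $\epsilon_f$ depends only on the weights of $f$. We call the edge between $f$ and $f'$
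\begin{itemize}
\item \textbf{soft} if $\tau$ does not vanish on the segment $[x_f,x_{f'}]$;
\item \textbf{null} if $x_f=x_{f'}$ and $\tau(x_f)=0$;
\item \textbf{hard} otherwise.
\end{itemize}
A hard edge has $\lambda_e\neq0$.

\begin{lemma}\label{types}
The type of each edge is constant on $\Omega(\T,\eta)$.
\end{lemma}
\begin{proof}
For an edge $a=ij$, both centers lie on the line $u\mapsto\rho_iN_i+h_ap(t_a)+um$, say at $u_f$ and $u_{f'}$. On this line $\tau=\tau_a+u^2$, where $\tau_a=1+\rho_i^2-h_a^2$ has the sign of $\eta_a-1$ by (\ref{link}).

If $\epsilon_f\neq\epsilon_{f'}$, the edge is hard. Let both signs equal $\epsilon$. If $\epsilon=-1$, or if $\eta_a>1$, the edge is soft. If $\epsilon=0$ and $\eta_a=1$, it is null. In the remaining cases $\tau_a\leq0$, and $u_f,u_{f'}$ never vanish. The edge is then hard if their signs differ, and otherwise it is soft for $\epsilon=1$ and null for $\epsilon=0$. These signs are constant by Lemma \ref{convex}.
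\end{proof}

Let $c$ be the last coordinate on $\R^{3,1}$. It is linear on each $C_f$, with $c(v_i)=\cos\alpha_i$.

\begin{lemma}\label{unfold}
Let $e=ij$ be a soft edge between $f=ijk$ and $f'=ijk'$, and put $\epsilon=\epsilon_f$. There is a unique linear isometry $R:W_{f'}\to W_f$ that fixes $v_i,v_j$ and places $v_k$ and $Rv_{k'}$ on opposite sides of their span. The linear relation among $v_i,v_j,v_k,Rv_{k'}$ depends only on the weights. The number $\lambda_e$ has the sign of $\epsilon\,(c(Rv_{k'})-\cos\alpha_{k'})$.
\end{lemma}
\begin{proof}
An isometry of a nondegenerate $3$-space that fixes a plane pointwise and preserves its two sides is the identity. This gives uniqueness. By (\ref{v}), it also shows that the relation depends only on the weights.

For $x\in[x_f,x_{f'}]$, put $\nu(x)=(x,-1)/\sqrt{|\tau(x)|}$ and $w_x=\nu(x_f)+\nu(x)$. The vector $w_x$ is a positive multiple of $(x',-1)$ with $x'$ on the segment. So $\epsilon\ip{w_x}{w_x}>0$ and $c(w_x)<0$. The reflection $R_x$ in $w_x^\perp$ fixes $v_i,v_j$ and sends $\nu(x)$ to $-\nu(x_f)$, hence $\nu(x)^\perp$ to $W_f$. The vector
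\[
\sin\alpha_{k'}\,R_x\bigl(N_{k'},\ip x{N_{k'}}\bigr)\in W_f
\]
depends continuously on $x$ and never lies in the span of $v_i,v_j$. At $x=x_f$ the reflection is the identity on $W_f$, and this vector is opposite to $v_k$ by Lemma \ref{normals}(a). At $x=x_{f'}$ it equals $R_{x_{f'}}v_{k'}$. So $R=R_{x_{f'}}$ has the required properties. With $w=w_{x_{f'}}$,
\[
c(Rv_{k'})-\cos\alpha_{k'}=-\frac{2c(w)}{\ip ww}\,\ip{v_{k'}}{\nu(x_f)}.
\]
The last factor is a positive multiple of $\ip{x_f}{N_{k'}}-\rho_{k'}$, which has the sign of $\lambda_e$.
\end{proof}

In other words, when the two cones are unfolded by $R$, the piecewise linear function $\epsilon c$ is concave across their common wall if and only if $\lambda_e\geq0$. It is linear there if and only if $\lambda_e=0$.

Now let $\T$ be Delaunay for $z\in\mathcal X$. Glue the cones $C_f$ along the walls of the soft and null edges. We call the resulting connected complexes the \textbf{pieces} of $z$. Their vertices $v_i$ are labelled by boundary lines of $\widetilde\Sigma$, and $\epsilon_f$ is constant on each of them.

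A piece with $\epsilon=0$ is called degenerate. It is the cone of a single lifted cell. In a piece with $\epsilon=\pm1$, the interior is the union of the open cones and the open soft walls. By Lemma \ref{unfold}, the interior has charts in a Lorentzian or Euclidean $3$-space whose transition maps are linear isometries.

The cones of the faces in one cell subdivide the convex cone spanned by the vertices of the cell. Also, the type of an edge and the map $R$ depend only on the two adjacent centers. So the pieces and their charts do not depend on $\T$.

We say that $z$ and $z'$ have \textbf{the same pieces} if their pieces correspond bijectively in the following way. Corresponding degenerate pieces have the same labels and the same products $\ip{v_i}{v_j}$. Corresponding nondegenerate pieces are related by a piecewise linear homeomorphism that preserves the labelled vertices and the interiors, and is locally a linear isometry on the interiors. This is an equivalence relation.

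\begin{proposition}\label{pieces}
(a) Discrete conformal decorated metrics have the same pieces.

(b) If $z,z'\in\mathcal X$ have the same pieces and the same factor $\alpha$, then $z=z'$.
\end{proposition}
\begin{proof}
(a) We may assume that $z$ and $z'$ share a Delaunay triangulation $\T$ and its weights $\eta$. Their factors lie in $\Omega(\T,\eta)$ by Lemma \ref{support}. By Lemmas \ref{types} and \ref{unfold}, the map that is linear on each $C_f$ and preserves the vertices matches the nondegenerate pieces. The faces of a degenerate piece have a common center throughout $\Omega(\T,\eta)$ by Lemma \ref{types}. So the weights of all its diagonals are constant there by Lemma \ref{variation}(b).

(b) We compare concave functions, as is usual for weighted Delaunay triangulations; compare \cite{BI,Pr}. Identify two corresponding nondegenerate pieces, and let $c,c'$ be the functions coming from $z,z'$. They agree at the vertices. By Lemma \ref{unfold}, $\epsilon c$ and $\epsilon c'$ are locally concave on the interior. On a cone of the triangulation of $z'$, the function $\epsilon c$ is therefore concave and homogeneous, while $\epsilon c'$ is linear. Hence $\epsilon c\geq\epsilon c'$, and by symmetry $c=c'$.

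The cones of the cells are the closures of the components of the interior on which $c$ is locally linear. So $z$ and $z'$ have the same cells in this piece, with the same products $\ip{v_i}{v_j}$ in each cell. For degenerate pieces this holds by assumption. Thus $\mathcal D(z)=\mathcal D(z')$, and the weights agree on a triangulation refining it. By (\ref{length}), $z=z'$.
\end{proof}

\begin{proposition}\label{chart}
The map $(g,\alpha)\mapsto\alpha$ sends a class $\mathcal C$ bijectively onto an open set $\mathcal A$. Its inverse $\sigma:\mathcal A\to\mathcal X$ is $C^1$, with derivative $V\circ\sigma$. Hence $K:\mathcal A\to\mathcal K$ is a local $C^1$ diffeomorphism with Jacobian matrix $H$.
\end{proposition}
\begin{proof}
Injectivity follows from Proposition \ref{pieces}. Let $z_0=(g_0,\alpha_0)\in\mathcal C$ and let $\alpha$ be close to $\alpha_0$. Triangulate the cone of each nondegenerate cell of $z_0$ so that the piecewise linear function with values $\epsilon\cos\alpha_i$ at its vertices is concave. Triangulate the degenerate cells arbitrarily. This gives one of the finitely many Delaunay triangulations $\T$ of $z_0$. Let $\eta$ be the weights of $z_0$ on $\T$.

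We have $\alpha\in\Omega(\T,\eta)$, so $z_{\T,\eta}(\alpha)$ is proper. For this decorated metric, $\lambda_e>0$ on the edges of $\mathcal D(z_0)$ by continuity. On the diagonals $\lambda_e\geq0$, by Lemmas \ref{types} and \ref{unfold}. So $\T$ is Delaunay for it, and it belongs to $\mathcal C$.

Thus $\mathcal A$ is open, and near $\alpha_0$ each value of $\sigma$ is given by one of finitely many smooth maps. All of them have value $z_0$ and derivative $V(z_0)$ at $\alpha_0$. The rest follows from Corollary \ref{V} and Lemma \ref{Linv}.
\end{proof}

\subsection{A priori estimates}

For an edge $a$ leaving $i$ in any ideal triangulation, the cosine law gives $\cosh\theta_i>\coth l_a$ for an adjacent boundary arc, as observed in \cite{Xu}. Hence
\begin{equation}\label{collar}
\coth l_a<\cosh K_i,\qquad 1/\sinh l_a<\sinh K_i.
\end{equation}
By (\ref{Lambda}), (\ref{gradient}) and Lemma \ref{Linv}, we also have
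\begin{equation}\label{lower}
\Lambda_i\sin\alpha_i\geq K_ie^{-K_i}\sqrt{1-K_i/L_i}.
\end{equation}

\begin{lemma}\label{estimates}
Consider a $C^1$ path in $\mathcal A$ along which all $K_i\leq M$. There is a constant $C=C(\Sigma,M)$ such that
\begin{equation}\label{l1}
\sum_i\Lambda_i|\dot\alpha_i|\leq C|\dot K|.
\end{equation}
Let $\ell$ be the length of an interior simple closed geodesic of $\Sigma$, or of its orientable double cover if $\Sigma$ is not orientable. Then
\begin{equation}\label{pinch}
|\dot\ell|\leq C|\dot K|\sinh(\ell/2).
\end{equation}
\end{lemma}
\begin{proof}
Work with a Delaunay triangulation at the given time. By (\ref{collar}), its edge lengths have a lower bound $l_0(M)>0$. Apply the triangle inequality to (\ref{Kdot}), sum over $i$, and reverse the edges in the terms containing $\dot\alpha_j$. This gives
\[
\sum_i|\dot K_i|\geq\sum_{a=ij}\lambda_a\frac{\cosh l_a-1}{\sinh l_a}|\dot\alpha_i|\geq\tanh\frac{l_0}2\sum_i\Lambda_i|\dot\alpha_i|,
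\]
which proves (\ref{l1}).

Let $A\in\Gamma$ translate a lift of the geodesic by $\ell$. For $Z\in\mathfrak{so}(2,1)$, put $\phi(Z)=\ip{Zq}{q'}$, where $q$ is a point of the axis and $q'$ is its unit tangent. This number is independent of $q$, so $\phi(AZA^{-1})=\phi(Z)$. Differentiating the eigenvalue $e^\ell$ of $A$ gives $\dot\ell=\phi(\dot AA^{-1})$. By (\ref{Ndot}), $Z_{Af}=\dot AA^{-1}+AZ_fA^{-1}$. Therefore $\dot\ell=\phi(Z_{Af}-Z_f)$ is the sum of the numbers $\phi(Z_{f'}-Z_f)$ over the crossings of the closed geodesic with the edges.

A crossing on $e=ij$ at distance $u$ from $i$ is the point
\[
q=-\bigl(\cosh(l_e-u)N_i+\cosh u\,N_j\bigr)/\sinh l_e.
\]
By (\ref{jump}) and (\ref{l1}), the absolute value of its contribution is at most
\[
\lambda_e\frac{|\dot\alpha_i|\cosh(l_e-u)+|\dot\alpha_j|\cosh u}{\sinh l_e}\leq C|\dot K|\bigl(e^{-u}+e^{-(l_e-u)}\bigr).
\]
Apply the collar theorem \cite[Theorem 4.1.1]{Bu} to the double of the surface. It gives an embedded collar about the geodesic that misses the boundary and has half-width $w$, where $\sinh w\sinh(\ell/2)=1$. So the $r$-th crossing along $e$, counted from either end, is at distance at least $(2r-1)w$ from that end. Since $\sum_{r\geq1}e^{-(2r-1)w}=\frac12\sinh(\ell/2)$, summing over the edges gives (\ref{pinch}).
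\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{Linv} and Proposition \ref{chart}, it remains to show that $K:\mathcal A\to\mathcal K$ is bijective.

\medskip\noindent\textbf{Step 1: Lifting paths.}
Let $\beta:\R\to\mathcal K$ be smooth. Let $z(t)=\sigma(\alpha(t))$, $0\leq t<t_0<+\infty$, be a $C^1$ path with $K(z(t))=\beta(t)$. We show that it extends past $t_0$.

By (\ref{lower}) and (\ref{l1}), $|\dot\alpha_i|\leq C\sin\alpha_i$. So $\log\tan(\alpha_i/2)$ is bounded, and $\alpha(t)$ stays in a compact subset of $(0,\pi)^n$. By (\ref{pinch}), the functions $\log\tanh(\ell/4)$ have a common Lipschitz constant. The boundary lengths are bounded below, and a shortest closed geodesic on an orientable surface is simple. So the lengths of all closed geodesics have a positive lower bound along the path.

Since the area is fixed, packing embedded discs along a shortest path to the boundary shows that every point lies within a bounded distance $D$ of $\partial\Sigma$. Take a triangulation refining the ideal cell decomposition dual to the cut locus of $\partial\Sigma$ (see \cite{U}). Each of its edges is homotopic to the union of two shortest paths from a point to $\partial\Sigma$. With (\ref{collar}), its length lies in $[l_0,2D]$. There are finitely many ideal triangulations up to mapping classes that preserve each boundary component. Hence there are times $t_r\to t_0$ and such mapping classes $\varphi_r$ with
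\[
\varphi_rz(t_r)\longrightarrow z_\infty\in\Teich\times(0,\pi)^n.
\]

We claim that $z_\infty$ is proper. By Lemmas \ref{support} and \ref{Linv}, there is $\delta>0$ such that each $\varphi_rz(t_r)$ has an arc $a_r$ leaving $i$ with $h_{a_r}\geq\delta$. If the lengths of these arcs are bounded, one homotopy class occurs infinitely often, and it has $h_a\geq\delta$ at $z_\infty$. Otherwise (\ref{etah}) gives $\rho_i\geq\delta$ at $z_\infty$, and any arc from $i$ to $i$ has $h_a>0$. This proves the claim.

The path solves the equation $\dot z=V(z)H(z)^{-1}\dot\beta(t)$ on $\mathcal X$. This equation is invariant under the $\varphi_r$, and it is locally Lipschitz by Corollary \ref{V}. Solutions starting near $(t_0,z_\infty)$ exist for a uniform time. So $z(t)$ extends past $t_0$ in $\mathcal X$, with $K(z(t))=\beta(t)$. By Proposition \ref{chart}, the class of $z(t_0)$ contains a solution through $z(t_0)$ for $t$ near $t_0$. By uniqueness this solution is $z(t)$. So that class is $\mathcal C$, and the lift extends in $\mathcal A$.

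\medskip\noindent\textbf{Step 2: Each component maps bijectively onto $\mathcal K$.}
Give $\mathcal K$ a complete Riemannian metric. Pull it back, together with the smooth structure, to a component $\mathcal A_0$ of $\mathcal A$. By Step 1, $\mathcal A_0$ is geodesically complete. A local isometry from a complete manifold to a connected one is a covering map. Since $\mathcal K$ is simply connected, $K:\mathcal A_0\to\mathcal K$ is a homeomorphism.

\medskip\noindent\textbf{Step 3: There is only one component.}
We claim that
\begin{equation}\label{down}
\alpha\in\mathcal A_0\ \text{ and }\ 0<\alpha_i'\leq\alpha_i\ \text{ for all }i\quad\Longrightarrow\quad\alpha'\in\mathcal A_0.
\end{equation}
Follow the segment from $\alpha$ to $\alpha'$ as long as it stays in $\mathcal A_0$. Since $H$ has nonnegative entries, no $K_i$ increases. So the edge lengths are bounded below, and the numbers $h_a$ on the edges are bounded above by (\ref{etah}). Then (\ref{Lambda}) and (\ref{Kdot}) give $|\dot K_i|\leq C\Lambda_i\leq C'K_i$. Thus at a first exit time $K$ would converge to a point of $\mathcal K$. By Step 2, the exit point would lie in $\mathcal A_0$, which is absurd. This proves (\ref{down}).

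By (\ref{down}), any two components have a common point. So $\mathcal A$ is connected, and the theorem follows from Step 2. \qed

\section{Combinatorial curvature flows with surgery}\label{sec5}

The main point is to control $H$ when some boundary lengths are small.

\begin{lemma}\label{uniform}
Let $0<M_i<L_i$. On the part of $\mathcal C$ where $K\in\mathcal K'=\prod_i(0,M_i]$, each $\Lambda_i$ lies between two positive constants.
\end{lemma}
\begin{proof}
All constants may depend on $\mathcal C$ and on the $M_i$. We first show that
\begin{equation}\label{kappa}
|\log\kappa_i|\leq CK_i.
\end{equation}
The oscillation of $\log\kappa_i$ is at most $K_i$ by (\ref{gradient}), and Lemma \ref{Linv} gives the lower bound. So it suffices to bound $\min\kappa_i$ from above.

On the boundary arc of a face $f$ we have $x_f=\rho_iN_i+h_ip-h_i'p'$, and so
\[
\tau(x_f)\sin^2\alpha_i=1-\kappa_i^2+(\kappa_i')^2.
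\]
If some face at $i$ has $\epsilon_f\geq0$, then $\kappa_i\leq\cosh(K_i/2)$ on its boundary arc, by (\ref{gradient}).

Otherwise $\kappa_i^2-(\kappa_i')^2>1$ everywhere. By (\ref{link}), the integral $\Theta_i>0$ of (\ref{speed}) over $[0,K_i]$ is then the sum of the dihedral angles along $v_i$ of the Euclidean cones $C_f$ in one period. Both the occurrence of this case and the value of $\Theta_i$ are determined by $z$, and also by $(\T,\eta)$. So they are invariants of the class. By (\ref{speed}), $\min\kappa_i^2\leq1+(K_i/\Theta_i)^2$. This proves (\ref{kappa}).

By (\ref{Lambda}) and (\ref{kappa}), $K_i/\sin\alpha_i=\Lambda_ie^{O(K_i)}$. Along any path with $K\in\mathcal K'$, the formulas (\ref{Kdot}), (\ref{collar}) and (\ref{l1}) now give
\[
\dot K_i=\Lambda_i\dot\alpha_i+O(K_i)\sum_j\Lambda_j|\dot\alpha_j|=\frac{K_i}{\sin\alpha_i}\dot\alpha_i+O(K_i)|\dot K|.
\]
So $\log K_i-\log\tan(\alpha_i/2)$ is a Lipschitz function of $K$ on the bounded convex set $\mathcal K'$, and is therefore bounded. Hence $K_i$, $\tan(\alpha_i/2)$ and $\sin\alpha_i$ are comparable, and the lemma follows.
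\end{proof}

\noindent\textbf{Proof of Theorem \ref{flows}.}
The right-hand side of (\ref{flow}) is locally Lipschitz, and $\dot K=-H^{s+1}(K-\overline K)$. If $s=-1$, then $K(t)=\overline K+e^{-t}(K(0)-\overline K)$, and the result follows from Theorem \ref{main}.

Assume (\ref{initial}). Since $|K-\overline K|$ does not increase, $K$ stays in $\mathcal K'$ with $M_i=\overline K_i+|K(0)-\overline K|<L_i$. By Lemma \ref{uniform}, (\ref{form}) and (\ref{collar}), the spectrum of $H$ lies in a fixed compact interval $I\subset(0,+\infty)$. Let $\mathbf e_i$ be the $i$-th coordinate vector. By (\ref{Kdot}) and (\ref{collar}), $|H\mathbf e_i-H_{ii}\mathbf e_i|\leq CK_i$. As $u\mapsto u^{s+1}$ is Lipschitz on $I$, the spectral theorem gives $|H^{s+1}\mathbf e_i-(H_{ii})^{s+1}\mathbf e_i|\leq C'K_i$. Therefore
\[
\dot K_i=(H_{ii})^{s+1}(\overline K_i-K_i)+O(K_i),
\]
which is positive when $K_i$ is below a fixed positive number. So $K$ stays in a compact subset of $\mathcal K$. By Theorem \ref{main}(c), the solution exists for all time. The lower bound on the spectrum gives exponential decay of $|K-\overline K|$, and hence exponential convergence of $\alpha$. \qed

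\begin{remark}\label{exit}
The Ricci flow can leave a class in finite time, even though $\overline K\in\mathcal K$. Take a pair of pants with edges $12,13,23$ and a constant weight $\eta>1$. Consider factors with $\alpha_2=\alpha_3<\frac\pi2<\alpha_1$ near a zero $\alpha^*$ of $F=\cos\alpha_2+\eta\cos\alpha_1$. There $h_1$ has the sign of $F$, while $h_2$ and $h_3$ are positive. By (\ref{Lambda}), $\lambda_{12}=\lambda_{13}$ has the sign of $F$, and $\lambda_{23}>0$. So the nearby factors with $F>0$ lie in one class, and the decorated metric at $\alpha^*$ is not proper.

By (\ref{speed}), $K_1(\alpha^*)=L_1$ and $K_2(\alpha^*)<L_2$. Choose $\overline K_2=\overline K_3\in(K_2(\alpha^*),L_2)$, and then $\overline K_1<L_1$ close to $L_1$. The Ricci flow on this triangulation preserves $\alpha_2=\alpha_3$, and at $\alpha^*$ it satisfies
\[
\dot F=-\sin\alpha_2\,(\overline K_2-K_2)+\eta\sin\alpha_1\,(L_1-\overline K_1)<0.
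\]
So a solution starting in the class reaches $\alpha^*$ in finite time.
\end{remark}

\section{Relationships with 3-dimensional hyperbolic geometry}\label{sec6}

\noindent\textbf{Proof of Theorem \ref{realization}.}
Let $\T$ be an ideal triangulation with weights $\eta>1$. Let $g^*$ be the metric with edge lengths $\cosh^{-1}\eta_e$, and let $N_i^*$ be its boundary normals. On each face, the vectors $v_i$ and $N_i^*$ have the same Gram matrix. So all $\epsilon_f=1$, and all edges are soft by the proof of Lemma \ref{types}.

Consider the map that is linear on each $C_f$ and sends $v_i$ to $N_i^*$. By Lemma \ref{normals}(a), it places adjacent cones on opposite sides of their common wall, so it agrees with the unfolding of Lemma \ref{unfold}. The cones of any finite polygon made of faces subdivide the convex cone spanned by its normals. Hence this map identifies the union of all $C_f$ with the convex cone $C(g^*)$ generated by all the $N_i^*$.

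It follows that a proper decorated metric with all $L_i$ finite has a single piece, namely $C(g^*)$. A locally linear isometry between the interiors of two such cones is the restriction of one linear isometry. So two such decorated metrics have the same pieces if and only if they give the same $g^*$. By Proposition \ref{pieces}(a), the map $\mathcal C\mapsto g^*$ is well defined. By (\ref{down}), any two classes contain elements with a common factor $\alpha$, so the map is injective by Proposition \ref{pieces}(b).

Given $g^*$, let $\alpha\equiv\frac\pi4$, choose a Delaunay triangulation $\T$ of $(g^*,\alpha)$, and set $\eta_e=\cosh l_e(g^*)$. The piecewise linear function on $C(g^*)$ with value $1$ at each $N_i^*$ is concave across the walls of $\T$. By Lemmas \ref{unfold} and \ref{local}, $\T$ is Delaunay for $z_{\T,\eta}(\alpha)$. The class of this decorated metric is sent to $g^*$, so the map is surjective.

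Finally, (\ref{L}) and the cosine law give $L_i=K_i(g^*)$. The last statement now follows from Theorem \ref{main}. \qed

\medskip
Geometrically, $v_i$ is normal to a plane in $\mathbb H^3$ that meets the plane $\{c=0\}$ along the boundary line $i$ at the angle $\alpha_i$. These planes carry the lateral faces of the pyramids in \cite[Section 6]{Xu}. The Delaunay condition reads $\ip{(x_f,-1)}{v_r}\geq0$ for all $f$ and $r$. So the faces support the convex hull of the hyper-ideal points $[v_r]$.

When all Delaunay weights exceed $1$, the cones $-C_f$ cut out a convex $\Gamma$-invariant polyhedral surface in $\mathbb H^3$. Its truncation by the planes $v_i^\perp$ is isometric to the universal cover of $(\Sigma,g^*)$. Theorem \ref{realization} thus realizes every $g^*$ by such a surface, for any prescribed boundary translation lengths of $\Gamma$ that are smaller than the boundary lengths of $g^*$. For cocompact Fuchsian groups, the corresponding realization theorem is due to Fillastre \cite{F}; see also \cite{Pr,BL}.

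\section{Open problems}\label{sec7}

Theorem \ref{main} does not treat the borderline decorated metrics that have a Delaunay triangulation but are not proper. For them, $h_i\equiv0$ and $K_i=L_i$ for some $i$.

\begin{question}
If these decorated metrics are admitted in Definition \ref{def conformal}, does $K$ map each class bijectively onto $\{K\in\R^n_{>0}\mid K_i\leq L_i\}$? Can the flows be continued through them, so that (\ref{initial}) becomes unnecessary?
\end{question}

We have considered only the structure (\ref{length}), which is type (A2) in the classification of Xu-Zheng \cite{XZ1,XZ2}.

\begin{question}
What is the image of $K$ on a Delaunay class for the other types in that classification?
\end{question}

\end{document}
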